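\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{statement}{Statement}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\ch{\mathcal{C}}
\def\spec{\mathrm{sp}\,}
\def\ran{\mathrm{ran}\,}
\def\done{\hfill$\Box$\vspace{.1in}}
\title{Oscillation of eigenfunction expansions with a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $\phi_1,\phi_2,\ldots$ be the eigenfunctions of a Sturm--Liouville
operator on a finite interval, ordered by their eigenvalues. Sturm
\cite{Sturm} proved in 1836 that a real combination
$$f=\sum_{j=m}^n c_j\phi_j\neq 0$$
changes sign at least $m-1$ times and has at most $n-1$ interior zeros.
His idea takes two lines. The heat flow creates no zeros, and it turns $f$
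into its lowest term as $t\to+\infty$ and into its highest term as
$t\to-\infty$.

When the spectrum is continuous, there is no lowest term and there are
infinitely many zeros. For the operator $-d^2/dx^2$ on the line, a
substitute for the lower bound was conjectured by Logan \cite{Logan} and
proved by Eremenko and Novikov \cite{EN}: if the Fourier transform of
$f\neq0$ vanishes on $(-a,a)$, then the sign changes of $f$ have lower
density at least $a/\pi$. In this paper we treat operators with a
potential. We show that both of Sturm's inequalities hold whatever the
nature of the spectrum. The statement about lower density, on the other
hand, turns out to depend on the vanishing of the Lyapunov exponent.

Let $X$ be $\R$ or $[0,\infty)$, and let $V$ be a real measurable function
on $X$, locally bounded and bounded from below. Consider the self-adjoint
operator
$$H=-\frac{d^2}{dx^2}+V\quad\mbox{in}\quad L^2(X),$$
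with the Dirichlet condition at $0$ if $X=[0,\infty)$. Let $P(\Delta)$ be
its spectral projections.
\vspace{.1in}

\noindent
{\bf Definition 1}. {\em The spectrum $\spec f$ of a function $f\in L^2(X)$
is the support of the measure $\Delta\mapsto\|P(\Delta)f\|^2$.}
\vspace{.1in}

For $V=0$, a spectral gap $(-a,a)$ means that $\spec f\subset[a^2,\infty)$.

The number of sign changes $s(I,f)\leq\infty$ of a real function $f$ on an
interval $I$ is the least $m$ such that $I$ splits into $m+1$ intervals, on
each of which $f\geq0$ a.e.\ or $f\leq 0$ a.e. We put $s(r,f)=s([0,r],f)$.
For continuous $f$, let $n(I,f)$ be the number of distinct zeros in $I$.

\begin{theorem}\label{sturm}
Let $f\neq0$ be a real function in $L^2(X)$. Let $u\neq 0$ be a real
solution of $-u''+Vu=\lambda u$, with $u(0)=0$ if $X=[0,\infty)$.

a) If $\lambda<\min\spec f$, then every compact subset of $X$ lies in a
compact interval $I\subset X$ such that $s(I,f)\geq n(I,u)-1$.

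b) If $\lambda>\sup\spec f$, then every compact subset of $X$ lies in a
compact interval $I\subset X$ such that $n(I,f)\leq n(I,u)-1$.
\end{theorem}

There is no error term: for discrete spectrum these are exactly the bounds
$m-1$ and $n-1$. Let $u(x,z)$ be the solution of $-u''+Vu=zu$ with
$u(0)=0$, $u'(0)=1$, and let $N(r,\lambda)$ be the number of zeros of
$u(\cdot,\lambda)$ in $(0,r]$. On the half-line, part a) says that
\begin{equation}\label{often}
s(r,f)\geq N(r,\lambda)\quad\mbox{for arbitrarily large}\quad r.
\end{equation}

To speak of densities, we make the following assumption in all the
remaining results: {\em $V$ is bounded, and the integrated density of states
$$k(\lambda)=\lim_{r\to\infty}N(r,\lambda)/r$$
exists for all real $\lambda$; if $X=\R$, the zeros in $[-r,0)$ give the
same limit.} This covers periodic and almost periodic potentials, potentials
tending to zero, and almost every realization of a bounded ergodic
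potential. The function $k$ is continuous, and $k(a^2)=a/\pi$ for $V=0$.
So Logan's conjecture at the energy $E$ takes the following form.

\begin{statement}
Every real $f\in L^2(X)$ with $\min\spec f=E$ satisfies
\begin{equation}\label{low}
\liminf_{r\to\infty}\frac{s(r,f)}{r}\geq k(E).
\end{equation}
\end{statement}

By (\ref{often}), on the half-line this is always true with $\limsup$ in
place of $\liminf$. The lower limit is governed by the {\em Lyapunov
exponent}. This is the non-negative subharmonic function $\gamma$ in $\C$
which is given for non-real $z$ by
$$\gamma(z)=\lim_{r\to\infty}r^{-1}\log|u(r,z)|.$$
Its Riesz measure is $dk$; see section 5.

\begin{theorem}\label{dich}
Let $X=[0,\infty)$. For $dk$-almost every $E$, Statement 1 is true if and
only if $\gamma(E)=0$.
\end{theorem}

Each implication comes from a result about an individual energy.

\begin{theorem}\label{lower}
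Let $X$ be the line or the half-line, and suppose that
\begin{equation}\label{star}
\limsup_{\rho\to0+}\frac{1}{\gamma(E+i\rho)}
\int_0^\rho\frac{k(E)-k(E-t)}{t}\,dt>0.
\end{equation}
Then every real $f\in L^2(X)$ with $\min\spec f=E$ satisfies
$$\liminf_{r\to\infty}\frac{s([\alpha r,r],f)}{r}\geq(1-\alpha)k(E),
\quad 0\leq\alpha<1.$$
\end{theorem}

Condition (\ref{star}) holds at $dk$-almost every zero of $\gamma$
(Lemma~\ref{ae}). If $\gamma=0$ on an open interval, then (\ref{star}) holds
at all of its points, because by the reflection principle both
$\gamma(E+i\rho)$ and the integral are of order $\rho$.

The case $V=0$ gives the theorem of Eremenko and Novikov. Indeed,
multipliers reduce that theorem to $f\in L^1$, as in \cite{EN}. Such an $f$
with a spectral gap has a primitive in $L^2$, with the same spectrum and
at most one more sign change on each interval.

\begin{example}\label{ex}
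Let $X=[0,\infty)$, and suppose that
\begin{equation}\label{grow}
\limsup_{r\to\infty}r^{-1}\log|u(r,E)|>0.
\end{equation}
Then there are $\delta>0$, a sequence $R_n\to\infty$, and a real
$f\in L^2(X)$ whose spectrum is the closure of $\sigma(H)\cap(E,\infty)$,
such that $f=0$ on the intervals $[R_n,(1+\delta)R_n]$ and
$$\liminf_{r\to\infty}\frac{s(r,f)}{r}\leq\frac{k(E)}{1+\delta}.$$
\end{example}

For a periodic potential on the half-line this settles every energy.
Statement 1 is true at the interior points of the bands. It is false at
the upper end of each open gap between two bands, as one sees by applying
Example~\ref{ex} just below this end. (At other energies it is trivial or
vacuous, except at an eigenvalue inside a gap between bands, where it
fails in the same way.) Since $\gamma=0$ at the ends of the gaps, the
exceptional set in Theorem~\ref{dich} cannot be removed. For even
potentials such as $\cos x$, odd reflection gives counterexamples on the
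whole line. In fact, the theorem of Eremenko and Novikov characterizes the
free density of states:

\begin{corollary}\label{rigid}
Let $X=[0,\infty)$. Statement 1 is true for all $E$ if and only if
$k(\lambda)=\pi^{-1}\sqrt{(\lambda-E_0)^+}$ for some $E_0$.
\end{corollary}

In particular, it is true for all $E$ if $V$ tends to zero, however slowly.

Two questions are left open. {\em Which energies form the exceptional set
in Theorem~\ref{dich} for a general potential? Does the ``only if'' part
of that theorem hold on the line when $V$ is not even?}

Section 2 surveys earlier work, and section 3 collects basic facts about
$H$. Theorem~\ref{sturm} is proved in section 4. Section 5 contains the
potential theory, which is applied to the heat flow in sections 6 and 7 to
prove Theorem~\ref{lower}. In section 8 we construct Example~\ref{ex} and
deduce Theorem~\ref{dich} and the Corollary.

\section{History and related results}

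The history of Sturm's theorem, with its original proofs, is given by
B\'erard and Helffer \cite{BH}. Kellogg, Gantmacher and Krein traced it to
total positivity, see \cite{GK,Karlin}. Another proof, suggested by Gelfand
and publicized by Arnold, was completed in \cite{BH2}. These works deal
with discrete spectrum. Oscillation theory in the presence of essential
spectrum, as in \cite{GST,JM}, counts the zeros of a single solution or of a
Wronskian of two solutions. We know of no earlier estimate for arbitrary
elements of a spectral subspace in the generality of Theorem~\ref{sturm}.

For $V=0$ much is known. Krein and Levin estimated an averaged counting
function of sign changes \cite[Appendix II]{Levin}. Logan \cite{Logan}
proved (\ref{low}) for bounded functions with bounded spectrum. The general
case, which is also a problem of Grinevich in Arnold's list, was settled
in \cite{EN}. It is shown there too that (\ref{low}) can fail for rapidly
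growing $f$. In our example $f\in L^2$, and the failure is caused by the
operator. The strongest result for finite measures is due to Mitkovski and
Poltoratski \cite{MP}. Given two closed sets, they find the supremum of
the spectral gaps of measures whose positive and negative parts live on
these sets. For $V=0$ their theorem is finer than Theorem~\ref{lower}.
All these proofs use analytic functions of the variable $x$, which are not
available in the presence of a potential. We use analyticity in time and
in energy instead.

Several ideas below are borrowed. Heating is Sturm's device, and it was
combined with Kolmogorov's inequality in \cite{EN}. Limits of rescaled
subharmonic functions come from Azarin's theory, which serves in
\cite{EN} to build counterexamples. Lemma~\ref{move}b is a Hilbert space
version of Smith's improvement theorem for Descartes systems \cite{Smith}.
The relation between $\gamma$ and $k$ is the Thouless formula
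\cite{AS,JM}; see \cite{EL} for a treatment without ergodicity. For ergodic
potentials, Kotani \cite{Kotani} identified $\{\gamma=0\}$ with the
essential support of the absolutely continuous spectrum. Lemma~\ref{leak}
is akin to the exponential decay of the Fermi projection of an insulator
\cite{AG}.

\section{Preliminaries on Schr\"odinger operators}

A reference for the spectral theory used here is \cite{Teschl}. We fix
$A\geq1$ such that $V\geq-A$, and $|V|\leq A$ if $V$ is bounded. The
letters $c,C$ stand for positive constants, and
$Q[g]=\int(|g'|^2+V|g|^2)$ is the quadratic form of $H$.

We call $(g(x),g'(x))$ the {\em data} of $g$ at $x$. The transfer matrix
$T(x,y;z)$ sends the data at $y$ of a solution of $-g''+Vg=zg$ to its data
at $x$. It is entire in $z$ and has determinant $1$. For bounded $V$,
\begin{equation}\label{T}
\|T(x,y;z)\|\leq\sqrt{A+|z|}\,\exp\left(|x-y|\sqrt{A+|z|}\right).
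\end{equation}

For real $g$ in the domain of $H$, let $\nu_x(\Delta)$ be the data of
$P(\Delta)g$ at $x$. This is a finite $\R^2$-valued measure. For bounded
$V$ its variation is at most $C(\|g\|+\|Hg\|)$, uniformly in $x$. The
eigenfunction expansion gives
\begin{equation}\label{nu}
d\nu_x(\lambda)=T(x,y;\lambda)\,d\nu_y(\lambda).
\end{equation}
In particular, the support of each $\nu_x$ is $\spec g$.

\begin{lemma}\label{isol}
A real function $g\neq0$ with bounded spectrum has finitely many zeros on
every compact interval.
\end{lemma}

{\em Proof}. Let $\phi''=(V+A)\phi$, $\phi(0)=1$, $\phi'(0)=0$. Then
$\phi\geq1$, and $(\phi^2(g/\phi)')'=-\phi\,(H+A)g$. Suppose that the zeros
of $g$ accumulate at $x$. By Rolle's theorem so do those of all the
$C^1$ functions $(H+A)^ng$, whose data at $x$ must then vanish. Thus all
moments of the compactly supported measure $\nu_x$ are zero, and $g=0$.
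\done

The kernel $p_t$ of $e^{-tH}$ satisfies
\begin{equation}\label{gauss}
0\leq p_t(x,y)\leq e^{At}(4\pi t)^{-1/2}e^{-(x-y)^2/4t},
\end{equation}
and it is strictly totally positive:
\begin{equation}\label{tp}
\det[p_t(x_i,y_j)]>0
\end{equation}
for interior points $x_1<\ldots<x_n$ and $y_1<\ldots<y_n$ of $X$. This is
the theorem of Karlin and McGregor \cite{KM} for Brownian motion with
killing. The determinant is the integral of the positive Feynman--Kac
weight over the $n$-tuples of non-intersecting paths in $X$ from $x_i$ to
$y_i$. It follows that $e^{-tH}$ does not increase the number of sign
changes on $X$, see \cite{Karlin}. The same holds for the Dirichlet
operator on a finite interval, so Sturm's bounds for the number of sign
changes are valid for bounded measurable potentials.

\section{Application of total positivity}

A {\em bump} is a non-zero positive measure on the interior of $X$ which is
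either a point mass or has a density in $L^2$. We write $e\prec e'$ if
$x<x'$ for $e\times e'$-almost all $(x,x')$. A {\em chain} is a sequence of
bumps, indexed by an interval of $\Z$, which is increasing for $\prec$.
Put $K=e^{-tH}$, where $t>0$. Integrating (\ref{tp}), we get
\begin{equation}\label{tp2}
\det[(Ke_i,Ke'_j)]>0
\end{equation}
for any two finite chains of the same length. For a term $e$ of a chain
$\ch$, let $d_t(e,\ch)$ be the distance in $L^2$ from $Ke$ to the span of
the images under $K$ of all other terms.

Let $\ch$ and $\ch'$ be two chains containing $e$. On each side of $e$ we
number their terms starting from $e$. We say that $\ch'$ is {\em nearer to
$e$} than $\ch$ if, whenever $\ch$ has a $j$-th term on some side, $\ch'$ has
a $j$-th term on this side which equals it or lies between it and $e$.

\begin{lemma}\label{move}
a) If $e$ has a density, then $d_t(e,\ch)$ does not increase when $e$ is
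replaced by a non-zero restriction of $e$ to an interval.

b) If $\ch'$ is nearer to $e$ than $\ch$, then $d_t(e,\ch')\leq d_t(e,\ch)$.
\end{lemma}

{\em Proof}. It is enough to consider finite chains.

a) The interval cuts $e$ into at most three non-zero pieces $e^{(i)}$. Let
$\Pi$ be the projection on the orthogonal complement of the images of the
other terms of $\ch$. Each product $(\Pi Ke^{(i)},\Pi Ke^{(j)})$ is a ratio
of two determinants (\ref{tp2}), so it is positive. Hence
$\|\Pi Ke^{(i)}\|\leq\|\Pi Ke\|$.

b) Additional terms only decrease the distance. We replace the terms of
$\ch$ one at a time, starting next to $e$, so that we have a chain at every
step. In one step a term $e''$ is replaced by $e'$, where, say,
$e\prec e'\prec e''$, and no term lies between $e'$ and $e''$. Let $m$ be the
number of terms between $e$ and $e'$. Let $\Pi$ be the projection on the
orthogonal complement of the images of all terms other than $e,e',e''$, and
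put
$$a=\Pi Ke,\quad b'=(-1)^m\Pi Ke',\quad b''=(-1)^m\Pi Ke''.$$
By Sylvester's identity, each minor of the Gram matrix of $a,b',b''$ is a
ratio of two determinants (\ref{tp2}); the factors $(-1)^m$ account for
putting the rows and columns in increasing order. So these minors are
positive. In particular,
$$0<(a,b'')\|b'\|^2<(a,b')(b',b'')\leq(a,b')\|b'\|\,\|b''\|.$$
Thus $a$ is closer to the line spanned by $b'$ than to the line spanned by
$b''$, which is the required inequality.
\done

Suppose that $\spec g\subset(-\infty,E']$, and that $g$ has zero integral
against every term of $\ch$ except $e$. As $\int g\,de=(Ke,e^{tH}g)$, and
likewise for the other terms, we have
\begin{equation}\label{dual}
\left|\int g\,de\right|\leq d_t(e,\ch)\,e^{tE'}\|g\|.
\end{equation}

{\em Proof of Theorem \ref{sturm}a}. Let $\lambda<E'<E=\min\spec f$, with
$E'>-A$ (we may increase $A$), and put $P=P((-\infty,E'])$. An {\em arch} is
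the restriction of $|u|$ to the interval between two consecutive zeros. A
finite combination $v$ of arches satisfies $Q[v]=\lambda\|v\|^2$, while
$Q[v]\geq E'\|v\|^2-(E'+A)\|Pv\|^2$. So $P$ is bounded from below on the
closed span of the arches. Passing to the adjoint, we see that
\begin{equation}\label{onto}
\mbox{the orthogonal projection of $\ran P$ to this span is onto.}
\end{equation}

Suppose that $s(I,f)-n(I,u)\leq-2$ for all compact intervals $I$ containing
some $I_1$. Then the sign changes of $f$ are locally finite in number, and
$f=\pm\sum(-1)^je_j$ for a chain $\ch=(e_j)$ with a term $e_0$. Clearly,
\begin{equation}\label{small}
d_t(e_0,\ch)\leq\|Kf\|\leq e^{-tE}\|f\|.
\end{equation}
Choose a compact interval $J$ with $e_0(J)>0$ in the interior of the convex
hull of the support of $e_0$. Enlarge $I_1$ so that it contains $J$ and, on
each side of $J$ where $u$ has zeros, at least one of them. Let
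$I_0\supset I_1$ maximize the integer $s(I,f)-n(I,u)$.

We build a new chain. Besides $e_0$, exactly $s(I_0,f)$ terms of $\ch$ charge
$I_0$. Replace them by as many point masses, placed on the same sides of
$J$ and very close to it. Next consider the $j$-th of the terms lying to
the right of $I_0$, and let $x_j$ be the left end of its support. Extending
$I_0$ to any point beyond $x_j$ adds at least $j$ sign changes. By maximality,
$u$ has at least $j$ zeros in $(\max I_0,x_j]$. We replace this term by
the arch which ends at the $j$-th of these zeros. We do the same to the left
of $I_0$. Finally, we replace $e_0$ by any non-zero restriction $e$ of
$e_0$ to a subinterval of $J$.

By the choice of $I_1$, the arches used are at a positive distance from
$J$. So we obtain a chain $\ch'$, provided the point masses are close enough
to $J$. Lemma~\ref{move} and (\ref{small}) give
$d_t(e,\ch')\leq e^{-tE}\|f\|$.

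The interval $I_0$ contains $n(I_0,u)-1>s(I_0,f)$ arches, and none of them
was used. By (\ref{onto}), the real functions in $\ran P$ orthogonal to all
the other arches form a space of dimension greater than $s(I_0,f)$. So this
space contains some $g\neq0$ which vanishes at our $s(I_0,f)$ points. Letting
$t\to\infty$ in (\ref{dual}) for the chain $\ch'$, we find $\int g\,de=0$.
The subinterval of $J$ was arbitrary, so $fg=0$ a.e.\ on $J$. This
contradicts Lemma~\ref{isol}.
\done

{\em Proof of Theorem \ref{sturm}b}. Let $E=\max\spec f<\lambda$. Suppose
that $n(I,f)-n(I,u)\geq0$ for all $I$ containing some non-degenerate
interval $I_1\ni0$. This difference is finite by Lemma~\ref{isol}; let
$I_0\supset I_1$ minimize it. Then on each side of $I_0$, if $u$ has a $j$-th
zero, $f$ has a $j$-th zero which is no farther from $I_0$.

Let $m$ be the number of zeros of $f$ in $I_0$ which are interior points of
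$X$. Then $u$ has at most $m$ such zeros. Let $e_0\prec\ldots\prec e_m$ be
the indicator functions of compact intervals, one inside each of the $m+1$
nodal intervals of $f$ which meet $I_0$. Together with the point masses at
the zeros of $u$ outside $I_0$, they form a chain $\ch$. The chain
consisting of $e_i$ and the point masses at all interior zeros of $f$ is
nearer to $e_i$ than $\ch$. So Lemma~\ref{move}b and (\ref{dual}), with $g=f$,
give
$$d_t(e_i,\ch)\geq ce^{-tE},\quad 0\leq i\leq m.$$
Hence there are real $h_i$ with $\|h_i\|\leq Ce^{tE}$, such that $Kh_i$
vanishes at the zeros of $u$ outside $I_0$ and $(Kh_i,e_j)=\delta_{ij}$.
Choose $h=\sum a_ih_i$ with $\sum a_i^2=1$ so that $g=Kh$ vanishes at all
zeros of $u$. Since $(g,e_i)=a_i$, we have $\|g\|\geq c$, with $c$
independent of $t$.

For $\phi$ compactly supported in a nodal interval of $u$, bounded or not,
$Q[\phi]-\lambda\|\phi\|^2=\int u^2|(\phi/u)'|^2\geq0$. By approximation,
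$Q[g]\geq\lambda\|g\|^2$. Jensen's inequality for the spectral measure of $g$
now gives $\|h\|\geq e^{t\lambda}\|g\|$. So $ce^{t\lambda}\leq Ce^{tE}$,
which is false for large $t$.
\done

\section{The Lyapunov exponent}

From now on $V$ is bounded and $k$ exists. In sections 5--7 we take
$X=\R$. The half-line is reduced to this case by the even extension of $V$
and the odd extension of $f$, which preserves $\spec f$.

We use the following facts freely \cite[Thm.\ 4.1.9]{Hor}. A sequence of
subharmonic functions in a domain, locally bounded from above, has a
subsequence which either tends to $-\infty$ locally uniformly or converges
in $L^1_{\mathrm{loc}}$ to a subharmonic function. In the second case, a
continuous majorant of the limit on a compact set majorizes the subsequence
there up to $o(1)$ (Hartogs' lemma).

Let us recall the standard properties of $\gamma$. The zeros of $u(r,\cdot)$
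are the Dirichlet eigenvalues of $[0,r]$, and $N(r,\lambda)$ of them are at
most $\lambda$. So every limit $\gamma$ of $r^{-1}\log|u(\pm r,\cdot)|$ has
Riesz measure $dk$. By (\ref{T}) and comparison with constant potentials,
\begin{equation}\label{norm}
\gamma(z)\leq\sqrt{A+|z|},\qquad\gamma(-\kappa^2)=\kappa+o(1),\quad
\kappa\to+\infty.
\end{equation}
These properties determine $\gamma$, by Liouville's theorem applied to the
difference of two such functions. So the limit exists in
$L^1_{\mathrm{loc}}(\C)$, and locally uniformly off the real axis.

Let $z$ stay in a compact subset of the upper or lower half-plane, let
$\psi$ be the solution which is square integrable at $+\infty$, and let
$x\geq y+1$. By Weyl's theory, the logarithmic derivatives at $x$ of $\psi$
and of the solution $T_{12}(\cdot,y;z)$ stay in compact subsets of opposite
half-planes. As their Wronskian is constant, the three quantities
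$|T_{12}(x,y;z)|$, $\|T(x,y;z)\|$ and $|\psi(y)/\psi(x)|$ are comparable.
Therefore, for $\alpha\neq\beta$,
\begin{equation}\label{hyp}
\lim_{r\to\infty}\frac{\log|T_{12}(\beta r,\alpha r;z)|}{r}=
\lim_{r\to\infty}\frac{\log\|T(\beta r,\alpha r;z)\|}{r}
=|\beta-\alpha|\gamma(z),
\end{equation}
locally uniformly off the real axis, and in $L^1_{\mathrm{loc}}(\C)$.

In particular $\gamma\geq0$. So $\gamma$ is locally bounded, $dk$ does not
charge polar sets, and $k$ is continuous. Off the real axis $\gamma$ is
positive and harmonic, and $\gamma(\bar z)=\gamma(z)$. It increases with
$|\Im z|$, because $u(r,\cdot)$ has genus zero and real zeros. So Harnack's
inequality gives
\begin{equation}\label{harn}
\max_{|z-E|\leq2\rho}\gamma(z)\leq C\gamma(E+i\rho),\quad E\in\R,\quad\rho>0.
\end{equation}

\begin{lemma}\label{ae}
Condition $(\ref{star})$ holds for $dk$-almost every $E$ with $\gamma(E)=0$.
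\end{lemma}

{\em Proof}. For a Borel set $B$ put
$$L_B^\pm(E,\rho)=\int_{B\cap\{0<\pm(\lambda-E)<\rho\}}
\log\frac{\rho}{|\lambda-E|}\,dk(\lambda),\qquad L^\pm=L_\R^\pm.$$
The integral in (\ref{star}) equals $L^-$. If $\gamma(E)=0$, then by Jensen's
formula $L^++L^-$ is the mean of $\gamma$ over the circle $|z-E|=\rho$.
By Harnack's inequality and (\ref{harn}), this mean is comparable to
$\gamma(E+i\rho)$.

Let $B$ be a bounded Borel set on which $\gamma=0$ and (\ref{star}) fails.
Almost every $E\in B$ is a density point of $B$ for $dk$, and there
$L^+-L_B^+=o(L^++L^-)$ as $\rho\to0$. At such points the lower limit of
$L^+_B(E,\rho)/\gamma(E+i\rho)$ is positive. On the other hand, Fubini's
theorem, Harnack's inequality and bounded convergence give
$$\int_B\frac{L_B^+(E,\rho)}{\gamma(E+i\rho)}\,dk(E)\leq
C\int_B\frac{L^-(\lambda,\rho)}{\gamma(\lambda+i\rho)}\,dk(\lambda)\to0.$$
By Fatou's lemma, $B$ has measure zero.
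\done

Condition (\ref{star}) enters the proof of Theorem~\ref{lower} only through
the next proposition. Put $\Omega=\C\backslash[0,\infty)$. Comparison with a
Green function shows that a negative subharmonic function $v$ in $\Omega$
satisfies
\begin{equation}\label{green}
v(z)\leq-2c_0\Re\sqrt{-z}\leq-c_0|\Im z|,\quad|z|\leq1,
\end{equation}
for some $c_0>0$.

\begin{proposition}\label{sub}
Assume $(\ref{star})$ with $E=0$. Let $v$ be a negative subharmonic function
in $\Omega$ such that, for every $a>0$, the function $(v+a\gamma)^+$ has a
subharmonic extension to $\C$. Then $v(z)+2\gamma(z)\leq C|z|$ for
$z\in\Omega$, $|z|\leq1$.
\end{proposition}

{\em Proof}. We begin with a maximum principle. Let $D$ be a closed disc
centered at $0$. Let $b$ be harmonic near $D\cap[0,\infty)$ and non-negative
on this segment, and let $a\gamma-b$ be subharmonic near $D$. {\em If
$v+a\gamma\leq b$ on $\partial D\cap\Omega$, then the same holds in
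$D\cap\Omega$.} Indeed, for $\epsilon>0$ the function
$(v+a\gamma-b-\epsilon)^+$ is bounded and subharmonic off the segment. Near
the segment $b+\epsilon>0$, so there it equals
$((v+a\gamma)^+-b-\epsilon)^+$ and extends subharmonically. Its boundary
values vanish, except possibly at one point. So it is zero.

Call $a$ {\em admissible} if $v+a\gamma\leq b$ in $\Omega$ near $0$, for some
$b$ which is harmonic near $0$, vanishes at $0$, and is non-negative on the
positive ray. Small $a>0$ are admissible with $b=(c_0/2)\Re z^2$, because
on the unit circle (\ref{green}) gives
$$b\geq c_0/2-c_0|\Im z|\geq v+a\gamma.$$

By (\ref{star}) and (\ref{harn}), there is $\theta\in(0,1)$ with the following
property. For arbitrarily small $\rho$ one can find $\eta\in(0,\rho)$ with
$$\int_{-\rho}^{-\eta}\log\frac{\rho}{|\lambda|}\,dk(\lambda)\geq
\theta\max_{|z|=2\rho}\gamma(z).$$
Let $a$ be admissible. Take such a $\rho$ so small that the corresponding
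function $b$ serves in a neighborhood of the disc $|z|\leq2\rho$, and put
$$p(z)=\int_{-\rho}^{-\eta}\log\left|1-\frac z\lambda\right|dk(\lambda).$$
This function is harmonic off $[-\rho,-\eta]$, vanishes at $0$, and is
non-negative on the positive ray. Its Riesz measure is a part of $dk$, so
$\gamma-p$ is subharmonic. On the circle $|z|=2\rho$ we have
$|z-\lambda|\geq\rho$, and thus $p\geq\theta\gamma$. With $a'=a/(1-\theta)$ we
obtain on this circle
$$v+a'\gamma=v+a\gamma+a'\theta\gamma\leq b+a'p.$$
By the maximum principle above, the inequality persists inside, so $a'$ is
admissible. As $\theta$ is fixed, some $a\geq2$ is admissible. This gives
the claim near $0$, and elsewhere in the unit disc it is evident.
\done

\section{Heating}

Let $f$ be as in Theorem~\ref{lower}. Adding a constant to $V$, we assume
that $E=0$. For $\Re t>0$ put
$$w(\cdot,t)=e^{-(t+1)H}f,\qquad W=(w,w_x),\qquad F_x(t)=w(x,t)+iw_x(x,t).$$
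If $\nu_x$ are the measures of section 3 for the function $e^{-H}f$, then
$$W(x,t)=\int_{[0,\infty)} e^{-t\lambda}\,d\nu_x(\lambda).$$
So the functions $F_x$ are analytic and uniformly bounded, and we normalize
$f$ so that $|F_x|\leq1$. Note that
\begin{equation}\label{WF}
2|W(x,t)|^2=|F_x(t)|^2+|F_x(\bar t)|^2.
\end{equation}
Since $0$ belongs to the support of $\nu_0$, there is no $a>0$ for which
$e^{at}F_0(t)$ is bounded. By the theorem of Ahlfors and Heins \cite{AH},
a bounded analytic function with this property satisfies
\begin{equation}\label{AH}
\log|F_0(\rho e^{i\theta})|=o(\rho),\quad\rho\to\infty,\quad
\mbox{for almost all}\quad|\theta|<\pi/2.
\end{equation}
Thus the temperature at the origin is not exponentially small. We show that
the same is true at distance $r$, for times of order $r$.

\begin{proposition}\label{prop}
As $r\to+\infty$, the functions $t\mapsto r^{-1}\log|F_r(rt)|$ tend to $0$ in
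$L^1_{\mathrm{loc}}$ in the right half-plane.
\end{proposition}

{\em Proof}. Otherwise, along a sequence $r\to\infty$ they tend to a negative
subharmonic function or to $-\infty$. We work with this sequence and its
subsequences. By Hartogs' lemma, $|W(r,t)|\leq e^{-cr}$ for $r\leq t\leq2r$.
Put
$$G_r(z)=\int\frac{e^{-r\lambda}\,d\nu_r(\lambda)}{\lambda-z},\quad z\in\Omega.$$
Then $|G_r(z)|\leq C/\mathrm{dist}(z,[0,\infty))$, and for $\Re z\leq-1$
$$G_r(z)=\int_0^\infty e^{tz}W(r,r+t)\,dt=O(e^{-cr}+e^{-r}).$$
So we may assume that $r^{-1}\log|G_r|$ tends in $\Omega$ to a negative
subharmonic function $v$, or to $v\equiv-\infty$.

Let us check that in the first case Proposition~\ref{sub} applies. The
vector $G_r(z)$ is the data at $r$ of $g=(H-z)^{-1}w(\cdot,r)$. Fix $a>0$, and
let $u_\pm(x)=T_{12}(x,r\pm ar;z)$. Green's formula gives
$$(gu_\pm'-g'u_\pm)(r)=\int_{r\pm ar}^rw(x,r)u_\pm(x)\,dx+g(r\pm ar).$$
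For $z$ in a compact set disjoint from the real axis, the last term is
bounded. So these two equations can be written as
$$M_r(z)G_r(z)=\Phi_r(z)+O(1),$$
where the vector $\Phi_r$ is entire, and $|\Phi_r|\leq e^{Cr}$ on each compact
subset of $\C$. By (\ref{hyp}), the matrix $M_r$ has norm at most
$e^{(a\gamma+o(1))r}$. Its determinant is $\pm T_{12}(r+ar,r-ar;z)$, of modulus
$e^{(2a\gamma+o(1))r}$. So both singular values of $M_r$ are
$e^{(a\gamma+o(1))r}$. It follows that the locally uniformly bounded
subharmonic functions $r^{-1}\log^+|\Phi_r|$ converge to $(v+a\gamma)^+$ in
$L^1_{\mathrm{loc}}(\C)$. This provides the required extension.

Proposition~\ref{sub} and (\ref{green}) now give
\begin{equation}\label{vg}
v+\gamma=\tfrac12(v+2\gamma)+\tfrac12v\leq C|z|-c_0\Re\sqrt{-z},
\quad z\in\Omega,\quad|z|\leq1.
\end{equation}
This is also true, trivially, if $v\equiv-\infty$.

Let $\Gamma$ consist of the arc $|z|=\eta$, $|\arg z|\geq\pi/4$, and the rays
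$\arg z=\pm\pi/4$, $|z|\geq\eta$. For large $L$ and complex $\tau$ with
$|\tau-L|\leq1$, formula (\ref{nu}) and Cauchy's formula give, with the proper
orientation,
$$W(0,r+r\tau)=\frac1{2\pi i}\int_\Gamma e^{-r\tau z}\,T(0,r;z)\,G_r(z)\,dz.$$
On the rays, $\Re(\tau z)\geq L|z|/2$. For $|z|\geq1$ we have
$\|T(0,r;z)\|\leq e^{Cr|z|}$ by (\ref{T}). Fix $L$ so that $L/2\geq C+1$, both
for this constant and for the one in (\ref{vg}). Then the part of $\Gamma$
outside the unit disc contributes $O(e^{-r})$, and on the rest of the rays
$v+\gamma-\Re(\tau z)\leq-\eta$. On the arc,
$$v+\gamma-\Re(\tau z)\leq(C+L+1)\eta-c\sqrt\eta<0$$
if $\eta$ is small. We fix such an $\eta$ and apply Hartogs' lemma to the
functions $r^{-1}\log(\|T(0,r;\cdot)\|\,|G_r|)$, which tend to $v+\gamma$. We
conclude that
$$|W(0,t)|\leq e^{-cr}\quad\mbox{for}\quad|t-(L+1)r|\leq r.$$
Every ray from the origin close to the positive one meets all these discs.
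This contradicts (\ref{AH}).
\done

\section{Heating, Part II}

We now show that at a suitable time the temperature is close to a solution
of $-g''+Vg=0$ on most intervals of a fixed length. Fix
$\epsilon\in(0,1)$ and $\Lambda\geq2$. We say that a time
$t\in[\epsilon r,2\epsilon r]$ is {\em good for $x$} if
\begin{equation}\label{good}
|W(x,t)|\geq e^{-\epsilon r}\quad\mbox{and}\quad
\max_{\zeta\in\C,\;|\zeta|\leq\Lambda}|W(x,t+\zeta)|\leq2|W(x,t)|.
\end{equation}

\begin{lemma}\label{times}
The times in $[\epsilon r,2\epsilon r]$ which are not good for $x$ form a set
of measure $o(r)$, uniformly for $x\in[\epsilon r,r]$.
\end{lemma}

{\em Proof}. Put $F=F_x$. By Proposition~\ref{prop}, $r^{-1}\log|F(rt)|\to0$
in $L^1_{\mathrm{loc}}$, uniformly for these $x$. So the Riesz measures tend to
zero, and $F$ has $m=o(r)$ zeros $a_j$ in the disc
$|t-3\epsilon r/2|\leq\epsilon r$. Subtracting their logarithmic potential, we
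are left after rescaling with harmonic functions which tend to $0$ in $L^1$.
Therefore, in the concentric disc of radius $3\epsilon r/4$,
$$\log|F(t)|=\sum_j\log\frac{|t-a_j|}{r}+o(r),\qquad
\frac{F'(t)}{F(t)}=\sum_j\frac1{t-a_j}+o(1).$$
By the first formula, the integral of $|\log|F||$ over
$[\epsilon r,2\epsilon r]$ is $o(r^2)$. So the first condition in (\ref{good})
fails on a set of measure $o(r)$.

Outside a set of measure $C\Lambda m$, real $t$ satisfy
$$\min_j|t-a_j|\geq2\Lambda,\qquad
\sum_j\frac1{|t-a_j|^2}\leq\frac1{10\Lambda^2},\qquad
\Big|\sum_j\frac1{t-a_j}\Big|\leq\frac1{10\Lambda}.$$
For the second inequality, integrate the sum over the set where the first
one holds. For the third, split the $a_j$ between the two closed
half-planes. Each of the two sums is the boundary value of the Cauchy
transform of a positive measure on $\R$ of mass at most $m$, so Kolmogorov's
weak type inequality applies. For such $t$, for $|\zeta|\leq\Lambda$ and large
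$r$, we get
$$\left|\frac{F'(t+\zeta)}{F(t+\zeta)}\right|\leq
\frac1{10\Lambda}+\frac{2\Lambda}{10\Lambda^2}+o(1)\leq\frac1{2\Lambda}.$$
Hence $|F(t+\zeta)|\leq2|F(t)|$, and (\ref{WF}) completes the proof.
\done

{\em Completion of the proof of Theorem \ref{lower}}. Fix a large $\ell$. Let
$t$ be good for $x$, and let $g$ be the solution of $-g''+Vg=0$ with data
$W(x,t)$ at $x$. For $y\in[x,x+\ell]$ write $T(y,x;z)=\sum T_nz^n$. By
(\ref{T}), $\|T(y,x;z)\|\leq C_\ell e^{|z|}$, so that
$\|T_n\|\leq C_\ell(e/n)^n$. For large $r$, (\ref{nu}) gives
$$W(y,t)=\sum_{n\geq0}(-1)^nT_n\,\partial_t^nW(x,t),$$
and $|\partial_t^nW(x,t)|\leq2\,n!\,\Lambda^{-n}|W(x,t)|$ by (\ref{good}). Thus
$$|w(y,t)-g(y)|\leq C'_\ell\Lambda^{-1}|W(x,t)|,\quad x\leq y\leq x+\ell.$$
Between two consecutive zeros of $g$ in $[x,x+\ell]$ there is a critical
point, and there $|g|\geq c_\ell|W(x,t)|$. We fix $\Lambda\geq2$ so that
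$C'_\ell/\Lambda\leq c_\ell/2$. By Sturm's separation theorem, $g$ has at least
$N(x+\ell,0)-N(x,0)-1$ zeros in $[x,x+\ell]$. So this interval contains at
least $N(x+\ell,0)-N(x,0)-2$ points at which $w(\cdot,t)$ has alternating
signs and
\begin{equation}\label{big}
|w(\cdot,t)|\geq c_\ell e^{-\epsilon r}/2.
\end{equation}

Put $B=\sqrt{12(3A+2)}$, let $2B\epsilon<1-\alpha$, and consider
$$I=[\alpha r,r]\quad\mbox{and}\quad I'=[\alpha r+B\epsilon r,\,r-B\epsilon r].$$
By Lemma~\ref{times} and Fubini's theorem, some $t$ is good for all but
$o(r)$ of the points $x\in\ell\Z\cap I'$. Each of the corresponding intervals
$[x,x+\ell]$ contains a bounded number of zeros of $u(\cdot,0)$. Summing over
these intervals, we find a finite set in $I'$ on which (\ref{big}) holds and
along which $w(\cdot,t)$ changes sign at least
\begin{equation}\label{count}
(1-\alpha-2B\epsilon)k(0)r-3r/\ell-o(r)
\end{equation}
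times.

Let $f_I$ be equal to $f$ on $I$ and to zero elsewhere. As
$t+1\leq3\epsilon r$, it follows from (\ref{gauss}) that on $I'$
$$|w(\cdot,t)-e^{-(t+1)H}f_I|\leq C\exp(3A\epsilon r-B^2\epsilon r/12)
=Ce^{-2\epsilon r}.$$
For large $r$ this is smaller than the right side of (\ref{big}). So
$e^{-(t+1)H}f_I$ has at least (\ref{count}) sign changes, and hence so does
$f_I$. We divide by $r$, let $r\to\infty$, and then let $\epsilon\to0$ and
$\ell\to\infty$.
\done

\section{Example of a function with few sign changes}

In this section $X=[0,\infty)$. To construct Example~\ref{ex}, we assume
that $E=0$. By (\ref{grow}),
\begin{equation}\label{R}
|u(R,0)|\geq e^{\beta R}
\end{equation}
for some $\beta>0$ and an unbounded set of $R\geq 1$. Only such $R$ are
considered in the construction. Functions in the domain of $H$ are bounded,
so $0$ is not an eigenvalue. We put $P=P((-\infty,0))$ and look for $f$ in
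$\ker P$.

We extend the Dirichlet eigenfunctions of $[0,R]$ by zero, and denote their
eigenvalues by $\lambda_j$. Let $P_R$ be the orthogonal projection on the
span of those with $\lambda_j<0$. For $\eta\in(0,1]$, let $S_R$ be the span of
those with $\lambda_j\leq\eta$. By Sturm's theorem, real functions in $S_R$
have at most $N(R,\eta)$ sign changes.

For a compactly supported $\phi$, the function $\phi-P_R\phi$ vanishes beyond
$R$. The first lemma says that it is exponentially close to $\ker P$. The
second one allows us to correct the error without touching an interval
$(R,R+l)$.

\begin{lemma}\label{leak}
For fixed $\rho$, all large $R$, and all $\phi\in L^2(0,\rho)$,
$$\|P(\phi-P_R\phi)\|\leq C_\rho Re^{-\beta R}\|\phi\|.$$
\end{lemma}

{\em Proof}. The transform $\hat\phi(z)=\int\phi(x)u(x,z)\,dx$ diagonalizes $H$
and maps $L^2(X)$ unitarily onto some $L^2(\mu)$. Put $D(z)=u(R,z)$. As
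$|g(R)|\leq C\|g\|$ on $\ran P$, we have
\begin{equation}\label{D}
\int_{\lambda<0}D(\lambda)^2\,d\mu(\lambda)\leq C.
\end{equation}
By (\ref{T}), $|D'|\leq e^{C_1R}$ in the unit disc. With $\tau=e^{-C_1R}$,
(\ref{R}) gives $|D|\geq e^{\beta R}/2$ on $[0,\tau]$. By Green's formula, the
transform of $\phi-P_R\phi$ at $\lambda<0$ is
\begin{equation}\label{res}
\hat\phi(\lambda)-\sum_{\lambda_j<0}
\frac{\hat\phi(\lambda_j)D(\lambda)}{D'(\lambda_j)(\lambda-\lambda_j)}
=\frac{D(\lambda)}{2\pi i}\int_{\Re z=\tau}
\frac{\hat\phi(z)\,dz}{D(z)(z-\lambda)}.
\end{equation}
The equality is the residue theorem in $\Re z\leq\tau$, where $\hat\phi/D$
decays at infinity faster than any power, because $R>\rho$.

On the line $z=\tau+iy$ we have $|z-\lambda|\geq|\tau+iy|$,
$|\hat\phi(z)|\leq C_\rho e^{\rho\sqrt{|y|}}\|\phi\|$, and
$$|D(z)|=|D(\tau)|\prod_j\left(1+\frac{y^2}{(\lambda_j-\tau)^2}\right)^{1/2}.$$
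All the factors are at least $1$. Since
$|\lambda_j-(\pi j/R)^2|\leq A$, for $|y|\geq8(A+1)$ the first
$\lfloor R\sqrt{|y|}/2\pi\rfloor$ of them are at least $2$. For these $y$ and
large $R$ the product exceeds $e^{(\rho+1)\sqrt{|y|}}$. So the modulus of the
integral in (\ref{res}) is at most
$C_\rho e^{-\beta R}(1+\log(1/\tau))\|\phi\|$. It remains to use (\ref{D}).
\done

\begin{lemma}\label{corr}
There is $\kappa$, depending only on $A$, such that for $l\geq l_0(\eta)$ the
map
$$P:\ S_R\oplus L^2(R+l,\infty)\to\ran P$$
has a linear right inverse of norm at most $e^{\kappa l}$.
\end{lemma}

{\em Proof}. We work with real functions. Let $\Pi$ be the orthogonal
projection on $S_R\oplus L^2(R+l,\infty)$. By duality it is enough to show that
no $g\in\ran P$ satisfies $\|g\|=1$ and $\|\Pi g\|<e^{-\kappa l}$. Suppose that
$g$ does.

Take smooth $\chi_1,\chi_2$ with uniformly bounded derivatives, such that
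$\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $[0,R-1]$, and $\chi_1=0$ on $[R,\infty)$.
Let $\omega$ be the norm of $g$ in $L^2(R-1,\infty)$. As $Q[g]\leq0$,
$$Q[\chi_1g]=Q[g]-Q[\chi_2g]+\int\left((\chi_1')^2+(\chi_2')^2\right)g^2
\leq C\omega^2.$$
Expanding $\chi_1g$ in the Dirichlet eigenfunctions, we get
$$Q[\chi_1g]\geq\eta\|\chi_1g\|^2-(\eta+A)\|\Pi(\chi_1g)\|^2.$$
Together, these inequalities give
\begin{equation}\label{samp}
\eta\leq C(\|\Pi g\|^2+\omega^2).
\end{equation}

To estimate $\omega$, let $G(z)$ be the data of $(H-z)^{-1}g$ at $x_1=R+2l$.
Since $\spec g\subset[-A,0]$, the function $G$ is analytic and bounded by $C$
in $U=\{|z|>2A\}\cup\{\infty\}$. For $z$ in the segment
$\Sigma=[-A-2\kappa^2,-A-\kappa^2]$, the kernel of $(H-z)^{-1}$ lies between
$0$ and $e^{-\kappa|x-y|}/2\kappa$, by (\ref{gauss}). The norm of $g$ in
$L^2(R+l,\infty)$ is less than $e^{-\kappa l}$. So
$|(H-z)^{-1}g|\leq C_\kappa e^{-\kappa l}$ on $[x_1-1,x_1+1]$, and the
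differential equation gives $|G|\leq C_\kappa e^{-\kappa l}$ on $\Sigma$.

In the variable $1/z$, the domain $U$ is a fixed disc, and $\Sigma$ is a segment
of length about $\kappa^{-2}$ near its center. So for large $\kappa$ the harmonic
measure of $\Sigma$ at the points of the circle $|z|=3A$ is at least
$c/\log\kappa$. By the two constants theorem,
$|G|\leq C_\kappa\exp(-c\kappa l/\log\kappa)$ on this circle. By (\ref{nu}), the
data of $g$ at $x$ are
$$-\frac1{2\pi i}\int_{|z|=3A}T(x,x_1;z)G(z)\,dz,$$
and here $\|T\|\leq e^{Cl}$ for $x\in[R-1,R+l]$. The constants $c,C$ depend
only on $A$. We fix a large $\kappa$ with $c\kappa/\log\kappa\geq C+1$. Then
$|g|\leq C_\kappa e^{-l}$ on $[R-1,R+l]$, and (\ref{samp}) fails for large $l$.
\done

We put $\delta=\beta/2\kappa$. This number does not depend on $\eta$.

Let $\chi_\rho$ be the multiplication by the indicator function of $(0,\rho)$.
The operator $\chi_\rho P\chi_\rho$ is compact, and $1$ is not its eigenvalue, by
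Lemma~\ref{isol}. So $B_\rho=\chi_\rho(1-P)\chi_\rho$ is invertible in
$L^2(0,\rho)$. The operator
$$Y_\rho=(1-P)B_\rho^{-1}$$
extends every function in $L^2(0,\rho)$ to an element of $\ker P$. For
$f\in\ker P$, the difference $f-Y_\rho\chi_\rho f$ lies in $\ker P$ and vanishes
on $(0,\rho)$. So $Y_\rho\chi_\rho f$ is the orthogonal projection of $f$ on
$(1-P)L^2(0,\rho)$, and it tends to $f$ as $\rho\to\infty$.

\begin{lemma}\label{step}
Let $f\in\ker P$ be real, $s(r,f)<\infty$, and $\epsilon>0$. For every large
$R$ satisfying $(\ref{R})$ there is a real $\tilde f\in\ker P$ such that
$\|\tilde f-f\|<\epsilon$,
$$\tilde f=f\ \mbox{on}\ (0,r),\quad
\tilde f=0\ \mbox{on}\ (R,R+\delta R),\quad
s(R+\delta R,\tilde f)\leq N(R,\eta)+C,$$
where $C$ does not depend on $R$.
\end{lemma}

{\em Proof}. First choose a large $\rho>r$. Then choose $\psi\in L^2(0,\rho)$,
equal to $f$ on $(0,r)$ and to a real step function on $(r,\rho)$, so that
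$\|Y_\rho\psi-f\|<\epsilon$. For $\phi\in L^2(0,\rho)$ put
$$Z_R\phi=\phi-P_R\phi-q,$$
where $q$ is the image of $P(\phi-P_R\phi)$ under the right inverse of
Lemma~\ref{corr}, with $l=\delta R$. Then $Z_R\phi\in\ker P$. It agrees with an
element of $S_R$ on $(\rho,R)$, and vanishes on $(R,R+\delta R)$. By
Lemma~\ref{leak}, $\|q\|\leq C_\rho Re^{-\beta R/2}\|\phi\|$.

The Dirichlet operators converge to $H$ in the strong resolvent sense, and
$0$ is not an eigenvalue of $H$. So $P_R\to P$ and $Z_R\to1-P$ strongly. The
self-adjoint operators $\chi_\rho(P_R-P)\chi_\rho$ map the unit ball into a
fixed bounded subset of the Sobolev space $W^{1,2}(0,\rho)$, which is
precompact in $L^2$. Strong convergence is uniform on such a set. So their
squares, and hence the operators themselves, tend to zero in norm. Thus
$\chi_\rho Z_R\to B_\rho$ in norm, and for large $R$ we can define
$$\tilde f=Z_R(\chi_\rho Z_R)^{-1}\psi.$$
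This function equals $\psi$ on $(0,\rho)$ and tends to $Y_\rho\psi$ as
$R\to\infty$. It has at most $s(\rho,\psi)+1+N(R,\eta)$ sign changes on
$[0,R+\delta R]$.
\done

{\em Construction of Example \ref{ex}}. Let $\Delta_1,\Delta_2,\ldots$ be all
the open intervals in $(0,\infty)$ with rational ends which meet $\sigma(H)$.
For each $n$ and $r$ there is a real $g\in\ker P$ which vanishes on $(0,r)$ and
has $P(\Delta_n)g\neq0$. Indeed, take a real $h\neq0$ in $\ran P(\Delta_n)$,
and put $g=h-Y_r\chi_rh$. Then $(g,h)=\|g\|^2$. If $g$ were zero, we would have
$h=(1-P)\phi$ with $\phi\in L^2(0,r)$. Then $\phi=h+P\phi$ would have bounded
spectrum, contrary to Lemma~\ref{isol}.

Start with $f_0=0$ and $r_0=1$. Given $f_{n-1}$ and $r_{n-1}$, add to
$f_{n-1}$ a small multiple of such a $g$, and apply Lemma~\ref{step} with
$r=r_{n-1}$, $\eta=1/n$ and a large $R=R_n>r_{n-1}$. With $r_n=(1+\delta)R_n$, we
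obtain $f_n\in\ker P$ which equals $f_{n-1}$ on $(0,r_{n-1})$, vanishes on
$(R_n,r_n)$, and satisfies
$$P(\Delta_n)f_n\neq0,\qquad s(r_n,f_n)\leq\left(k(1/n)+1/n\right)R_n.$$
We can also arrange that $\|f_n-f_{n-1}\|$ is less than $2^{-n}$, and less than
$2^{-n}\|P(\Delta_j)f_j\|$ for $1\leq j<n$. Then $f=\lim f_n$ belongs to
$\ker P$, and $P(\Delta_j)f\neq0$ for all $j$. So $f$ has the required
spectrum. As $f=f_n$ on $(0,r_n)$ and $k$ is continuous,
$$\limsup_{n\to\infty}s(r_n,f)/r_n\leq k(0)/(1+\delta).$$
\done

{\em Proof of Theorem \ref{dich}}. At $dk$-almost every zero of $\gamma$,
Statement 1 follows from Lemma~\ref{ae} and Theorem~\ref{lower}. For the
converse we use the upper envelope theorem of Brelot and Cartan
\cite{Landkof}: if subharmonic functions converge in $L^1_{\mathrm{loc}}$, then
their pointwise upper limit equals the subharmonic limit outside a polar
set. So (\ref{grow}) holds at all $E$ with $\gamma(E)>0$, except for a set
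which is null both for $dk$ and for Lebesgue measure. Furthermore,
$dk$-almost every $E$ has $k(E)>0$ and is a limit from the right of points
of the support of $dk$, which is contained in $\sigma(H)$. For such $E$, the
function of Example~\ref{ex} has $\min\spec f=E$ and violates (\ref{low}).
\done

{\em Proof of Corollary \ref{rigid}}. If $k$ has the stated form, then
$\gamma(z)=\Re\sqrt{E_0-z}$, since $\gamma$ is determined by $dk$ and
(\ref{norm}). So (\ref{star}) holds for $E>E_0$, while for $E\leq E_0$ there
is nothing to prove.

Conversely, let Statement 1 be true for all $E$, and let $E_0$ be the least
point of the support of $dk$. By Example~\ref{ex}, (\ref{grow}) fails for
every $E>E_0$. So $\gamma=0$ almost everywhere on $(E_0,\infty)$. The function
$\gamma(E_0-\zeta^2)$ is positive and harmonic for $\Re\zeta>0$, and is
$O(1+|\zeta|)$. By upper semicontinuity its boundary values vanish almost
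everywhere. So it is a multiple of $\Re\zeta$, and it equals $\Re\zeta$ by
(\ref{norm}). Taking the Riesz measure, we obtain the formula for $k$.
\done

\begin{thebibliography}{99}
\bibitem{AH} L. Ahlfors and M. Heins, Questions of regularity connected with
the Phragm\'en--Lindel\"of principle, Ann. of Math. 50 (1949), 341--346.
\bibitem{AG} M. Aizenman and G. M. Graf, Localization bounds for an electron
gas, J. Phys. A 31 (1998), 6783--6806.
\bibitem{AS} J. Avron and B. Simon, Almost periodic Schr\"odinger operators
II. The integrated density of states, Duke Math. J. 50 (1983), 369--391.
\bibitem{BH} P. B\'erard and B. Helffer, Sturm's theorem on zeros of linear
combinations of eigenfunctions, arXiv:1706.08247.
\bibitem{BH2} P. B\'erard and B. Helffer, Sturm's theorem on the zeros of sums
of eigenfunctions: Gelfand's strategy implemented, Mosc. Math. J. 20 (2020),
1--25.
\bibitem{EL} B. Eichinger and M. Luki\'c, Stahl--Totik regularity for
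continuum Schr\"odinger operators, arXiv:2001.00875.
\bibitem{EN} A. Eremenko and D. Novikov, Oscillation of Fourier integrals with
a spectral gap, J. Math. Pures Appl. 83 (2004), 313--365; arXiv:math/0301060.
\bibitem{GK} F. Gantmacher and M. Krein, Oscillation matrices and kernels and
small vibrations of mechanical systems, AMS Chelsea, 2002.
\bibitem{GST} F. Gesztesy, B. Simon and G. Teschl, Zeros of the Wronskian and
renormalized oscillation theory, Amer. J. Math. 118 (1996), 571--594.
\bibitem{Hor} L. H\"ormander, The analysis of linear partial differential
operators I, Springer, 1983.
\bibitem{JM} R. Johnson and J. Moser, The rotation number for almost periodic
potentials, Comm. Math. Phys. 84 (1982), 403--438.
\bibitem{Karlin} S. Karlin, Total positivity, Stanford University Press, 1968.
\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, Pacific J.
Math. 9 (1959), 1141--1164.
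\bibitem{Kotani} S. Kotani, Ljapunov indices determine absolutely continuous
spectra of stationary random one-dimensional Schr\"odinger operators, in:
Stochastic analysis, North-Holland, 1984, 225--247.
\bibitem{Landkof} N. S. Landkof, Foundations of modern potential theory,
Springer, 1972.
\bibitem{Levin} B. Ya. Levin, Distribution of zeros of entire functions, AMS,
1980.
\bibitem{Logan} B. Logan, Properties of high-pass signals, Thesis, Columbia
University, 1965.
\bibitem{MP} M. Mitkovski and A. Poltoratski, On the determinacy problem for
measures, Invent. Math. 202 (2015), 1241--1267; arXiv:1406.0025.
\bibitem{Smith} P. W. Smith, An improvement theorem for Descartes systems,
Proc. Amer. Math. Soc. 70 (1978), 26--30.
\bibitem{Sturm} C. Sturm, M\'emoire sur une classe d'\'equations \`a
diff\'erences partielles, J. Math. Pures Appl. 1 (1836), 373--444.
\bibitem{Teschl} G. Teschl, Mathematical methods in quantum mechanics, 2nd
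ed., AMS, 2014.
\end{thebibliography}
\end{document}
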